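\documentclass[12pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bp}{\langle A\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\HR}{\mathcal{H}^{\R}_n}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\Large\bf Minimal Splitting Factors and Muckenhoupt Weights}\\[2mm]
Claude. Autonomous unpublished manuscript
\end{center}
{\footnotesize\tableofcontents}

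\section{Introduction}

An area minimizing hypersurface $H^n$ in a manifold of positive scalar curvature acquires positive scalar curvature after a conformal deformation. The dimensional descent of Schoen and Yau \cite{SY} rests on this fact. For $n\ge 7$ the hypersurface may have a singular set $\Sigma$. The conformal factor is then unbounded, and one has to find out what kind of space the deformation produces. Lohkamp \cite{L} answered this question for conformal factors of minimal growth towards $\Sigma$. We give a short proof of his theorem.

\subsection{Minimal Factors and $A_1$-Weights}

In the model case, where $H$ is a compact area minimizer in a $\scal>0$-manifold, the theorem reads as follows.

\medskip\noindent
\textbf{Minimal Splitting Factors}\, {\itshape The regular part $H\setminus\Sigma$ carries a metric $\Phi^{4/(n-2)}g_H$ of positive scalar curvature whose completion $X$ has these properties:
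\begin{itemize}
\item $X$ is compact, geodesic and \textbf{homeomorphic} to $H$.
\item At every singular point, $X$ has \textbf{tangent cones} of positive scalar curvature.
\item $X$ is \textbf{Ahlfors $n$-regular} and satisfies \textbf{Poincar\'e}, Sobolev and isoperimetric inequalities.
\end{itemize}}

The last item contains the two main results of \cite{L}. We prove all three items in the generality of \cite{L}, including almost minimizers and uniform constants for Euclidean minimizers.

One assertion of \cite{L} is missing from this list, namely that the singular set of $X$ has Hausdorff codimension at least $7$. \textbf{That assertion is false.} We give counterexamples, also in the model case, and prove the sharp bound that replaces it.

Our proof runs through one estimate. For some $p>n$, the length density $\rho=\Phi^{2/(n-2)}$ satisfies
\begin{equation}\label{main}
\Big(\fint_B\rho^{\,p}\Big)^{1/p}\le C\,\inf_B\rho\qquad\text{for all balls }B\subset H.
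\end{equation}
In particular, the volume density $\rho^n$ is a Muckenhoupt $A_1$-weight. The reason is simple. Minimal growth makes $\Phi$ a limit of subsolutions that vanish near $\Sigma$. As the equation is subcritical, one integration by parts bounds a high power of such a subsolution by an arbitrarily low one. As $\Phi$ is superharmonic, a low power is bounded by the infimum.

Given \eqref{main}, a ball $B$ of radius $r$ in $H$ is comparable to a ball of radius $r\inf_B\rho$ in $X$. This yields the topology and the volume growth of $X$. The Poincar\'e inequality passes from $H$ to $X$ by Fubini's theorem.

\medskip\noindent
\textbf{Comparison with Earlier Work}\, The proof in \cite{L}, the only one we know of, builds on the three papers \cite{L1,L2,L3}. It unfolds $H\setminus\Sigma$ to a Gromov hyperbolic space and uses boundary Harnack inequalities, Martin theory, decay estimates for Green's functions and Semmes families of curves. We use none of these. Our inputs are the classical theory of area minimizers and Moser's weak Harnack inequality, and \cite{L} needs both as well.

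The individual techniques below are known. That $A_1$-weights define well-behaved conformal deformations of $\R^n$ belongs to the theory of strong $A_\infty$-weights of David and Semmes \cite{DS}; see \cite[Section 6]{KKLS} for the Ahlfors regularity and the Poincar\'e inequality of the deformed space. Ch.~\ref{ch3} is a direct version of that argument on $H$, using the telescoping method of \cite{HK}. The closest work in scalar curvature geometry is that of Aldana, Carron and Tapie \cite{ACT}, who obtain strong $A_\infty$-weights on smooth manifolds from $L^{n/2}$-bounds on the scalar curvature. Such bounds fail near $\Sigma$. Reverse H\"older inequalities for Schr\"odinger equations with form bounded potentials appear in \cite{JMV}, and $A_1$-estimates for equilibrium potentials in \cite{CL}. Testing with powers of a solution is the method of Moser and of Brezis and Kato \cite{BK}. Function theory on singular area minimizers goes back to Bombieri and Giusti \cite{BG}. It has recently been applied to scalar curvature problems in \cite{BHHSZ,HSY}. Our contribution is the observation that minimal growth leads directly to \eqref{main}.

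\subsection{Statement of Results}

Let $n\ge3$ and $H\in\mathcal G_n$. Thus $H$ is a compact almost minimizer or belongs to the class $\HR$ of Euclidean minimal boundaries. The terminology is recalled in Ch.~\ref{basic}. Write $H^\circ=H\setminus\Sigma$ and $c_n=\frac{n-2}{4(n-1)}$. As in \cite{L}, we fix a pair
\[
0<\lambda<\lambda_H,
\]
where $\lambda_H$ is the $\bp$-weighted principal eigenvalue of the conformal Laplacian, and consider
\[
L_\lambda=-\Delta-V,\qquad V=\lambda\bp^2-c_n\scal_H .
\]

\begin{definition}[Minimal Factor Metrics]\label{def}
Let $\Phi>0$ be a $C^{2,\alpha}$-function on $H^\circ$ with $L_\lambda\Phi\ge0$ and minimal growth towards $\Sigma$. Assume that $L_\lambda\Phi=0$ near $\Sigma$ if $H$ is compact, and on all of $H^\circ$ if $H\in\HR$. Put $\rho=\Phi^{2/(n-2)}$. Then $\rho^2g_H$ is a \textbf{minimal factor metric}. Its distance function is $d_\cS$. Its volume measure, extended by zero to $\Sigma$, is $\mu_\cS$.
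\end{definition}

The conformal transformation law gives $\scal(\rho^2g_H)\ge c_n^{-1}\lambda\bp^2\rho^{-2}>0$.

Subcriticality enters through a number $\theta\in(0,1]$, defined in \eqref{theta}. For compact $H$, we call a constant \textbf{structural} if it depends only on $(H,\Phi)$. For $H\in\HR$, it may depend only on $n$ and a positive lower bound for $\theta$. In that case $\theta\ge\frac34(1-\lambda/\lambda_H)$. So for a fixed pair of eigenvalues, which is the convention of \cite{L}, structural constants depend only on $n$.

\begin{theorem}[Completions]\label{top}
The completion of $(H^\circ,d_\cS)$ is a proper geodesic space. The identity of $H^\circ$ extends to a homeomorphism from $(H,d_H)$ onto it. We denote it by $(H,d_\cS)$ and its open balls by $B^\cS_R(x)$.
\end{theorem}

\begin{theorem}[Ahlfors Regularity]\label{ahl}
There is a structural constant $C$ with
\[
C^{-1}R^n\le\mu_\cS(B^\cS_R(x))\le C R^n\qquad\text{for all }x\in H,\ 0<R<\diam(H,d_\cS).
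\]
In particular, $\mu_\cS$ is doubling. If $H$ is compact, $x\in\Sigma$ and $R<R_0(H,\Phi)$, then $C$ can be chosen to depend only on $n$ and a lower bound for $\theta$.
\end{theorem}

\begin{theorem}[Poincar\'e Inequality]\label{poi}
There are structural constants $C$ and $\gamma\ge1$ with the following property. If $u$ is integrable on balls and $G$ is an upper gradient of $u$ in $(H,d_\cS)$, then every $d_\cS$-ball $B$ satisfies
\[
\fint_B|u-u_B|\,d\mu_\cS\le C\diam(B)\fint_{\gamma B}G\,d\mu_\cS,\qquad\text{where }u_B=\fint_Bu\,d\mu_\cS .
\]
\end{theorem}

\begin{corollary}[Sobolev and Isoperimetric Inequalities]\label{sob}
There is a structural constant $C$ such that, for every $d_\cS$-ball $B$, every $u\in L^1(B)$ with upper gradient $G$ on $B$, and every Caccioppoli set $E$,
\begin{gather*}
\Big(\fint_B|u-u_B|^{\frac n{n-1}}d\mu_\cS\Big)^{\frac{n-1}n}\le C\diam(B)\fint_BG\,d\mu_\cS,\\
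\min\{\mu_\cS(B\cap E),\mu_\cS(B\setminus E)\}^{\frac{n-1}n}\le C\,P_\cS(E,B).
\end{gather*}
Here $P_\cS$ is the perimeter in $(H,d_\cS,\mu_\cS)$. In particular, one may take $\gamma=1$ in Theorem \ref{poi}.
\end{corollary}

The next two results are deduced in \cite{L} from Martin theory. We obtain them from the estimate that proves \eqref{main}.

\begin{theorem}[Existence and Euclidean Factors]\label{euc}
Minimal factor metrics exist. For $H\in\HR$, the function $\Phi=\Phi_H$ is unique up to a constant factor. If $H$ is a cone, then so is $(H,d_\cS)$: its rescalings around the tip are isometric to it.
\end{theorem}

\begin{theorem}[Blow-Ups]\label{blow}
Let $p\in\Sigma$ and $\tau_i\to\infty$. A subsequence of $(H,\tau_i d_\cS,p)$ converges to $(T,d_\cS(\Phi_T),0)$ for some tangent cone $T$ of $H$ at $p$. As in \cite{L}, this means that the underlying hypersurfaces converge, and that the conformal factors converge in $C^{2,\alpha}$ on compact subsets of $T^\circ$.
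\end{theorem}

Finally we correct the bound $\dim(\Sigma,d_\cS)\le n-7$ of \cite[Theorem 1.4]{L}. Here $\dim$ is Hausdorff dimension.

\begin{theorem}[Singular Sets]\label{dim}
If $\Sigma\neq\emptyset$, then for some $\beta\in(0,1)$
\[
\frac{\dim(\Sigma,d_H)}{1-\beta}\ \le\ \dim(\Sigma,d_\cS)\ \le\ \frac{(n-2)(n-7)}{n-7+5\sqrt\theta}\ \le\ n-2-5\sqrt\theta .
\]
For the product of $\R^{n-7}$ with the Simons cone, the middle inequality is an equality for every $\lambda\in(0,\lambda_H)$, and the dimension exceeds $n-7$ when $n\ge8$.
\end{theorem}

\noindent
\textbf{Organization of the Paper}\, We prove \eqref{main} in Ch.~\ref{ch2}. In Ch.~\ref{ch3} we deduce Theorems \ref{top}--\ref{poi} and Corollary \ref{sob}, which completes the proof of the main results. Ch.~\ref{ch4} treats tangent cones and the singular set.

\subsection{Basic Concepts}\label{basic}

We list the definitions and the classical results that we use.

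\medskip\noindent
\textbf{A. Hypersurfaces}\, The class $\HR$ consists of the complete area minimizing boundaries in $\R^{n+1}$ through $0$. The other members of $\mathcal G_n$ are compact connected hypersurfaces in a manifold $M^{n+1}$. Locally they are boundaries that minimize area in $r$-balls up to an error $O(r^{n+\ve})$. They are also \emph{tame}: their mean curvature is bounded, and their blow-ups converge in $C^5$ over the regular part of any tangent cone. A totally geodesic $H$ is smooth and compact, or a hyperplane with constant $\Phi$. We disregard this trivial case.

Let $d$ be the \emph{ambient} distance on $H$, $d_H$ the completed intrinsic distance, $\mu$ the $n$-dimensional Hausdorff measure and $D=\diam(H,d)\le\infty$. From now on $B=B_r(x)$ is an open ball in $(H,d)$, and $kB=B_{kr}(x)$. Integrals, averages and infima are taken over regular points. Integrals and averages refer to $\mu$ unless we indicate otherwise. We put $2^*=2n/(n-2)$.

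There is a radius $r_0=r_0(H)>0$, with $r_0=\infty$ on $\HR$, such that the following holds; see \cite{Gi,T} for A1, A2 and A4.
\begin{itemize}
\item[A1.] $\mu(B_r(x))$ is comparable to $\min\{r,D\}^n$. For $r\le r_0$ the constants depend only on $n$.
\item[A2.] $\Sigma$ is closed and $\dim(\Sigma,d)\le n-7$. Hence $\Sigma$ has \emph{zero capacity}: for every ball $B$ there are locally Lipschitz functions $\chi_j:H\to[0,1]$ that vanish near $\Sigma\cap\overline B$, with $\chi_j\to1$ on $H^\circ$ and $\int_B|\nabla\chi_j|^2\to0$.
\item[A3.] (Michael--Simon \cite{MS}) If $f$ has compact support in $B_{r_0}(x)\setminus\Sigma$, then $\|f\|_{n/(n-1)}\le C(n)\|\nabla f\|_1$ and $\|f\|_{2^*}\le C(n)\|\nabla f\|_2$.
\item[A4.] Let $x_i\in H_i\in\mathcal G_n$ and $r_i>0$. For compact $H_i$, let $r_i$ be small enough in terms of $H_i$ and $i$. Then $(r_i^{-1}H_i,x_i)$ subconverges to some $H_\infty\in\HR$, both as measures and as $C^1$-graphs over compact subsets of $H_\infty^\circ$. By \cite{BG}, $H^\circ_\infty$ is connected. For fixed $H$ and $x\in\Sigma$, any sequence $r_i\to0$ is allowed, and the limit is a singular cone.
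\end{itemize}

\noindent
\textbf{B. $\cS$-Transforms}\, The weight $\bp$ is an $\cS$-transform \cite{L1}. We need only these of its defining axioms. It is a positive function on $H^\circ$ with $\bp\ge|A|$, where $A$ is the second fundamental form, and $\bp\to\infty$ towards $\Sigma$. Its reciprocal $\delta=1/\bp$ is $1$-Lipschitz for $d_H$. It transforms like $|A|$ under isometries and scalings, and it converges locally in $C^\alpha$ under blow-ups.

\medskip\noindent
\textbf{C. Subcriticality}\, A \emph{test function} is a $W^{1,2}$-function with compact support in $H^\circ$. By definition, $\lambda_H$ is the largest number such that all test functions satisfy
\begin{equation}\label{Q}
Q(f):=\int|\nabla f|^2-Vf^2\ \ge\ (\lambda_H-\lambda)\int\bp^2f^2 .
\end{equation}
The standing hypothesis $\lambda_H>0$ holds in the model case, by stability and the Hardy axiom for $\bp$; see \cite{L3}.

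By the Gauss equation, $V-\lambda\bp^2-c_n|A|^2$ is bounded, and it vanishes for $H\in\HR$. So we can fix an open neighborhood $U$ of $\Sigma$, with $U=H$ for $H\in\HR$, such that
\begin{equation}\label{U}
L_\lambda\Phi=0\quad\text{and}\quad\tfrac\lambda2\bp^2\le V\le(\lambda+1)\bp^2\qquad\text{on }U\setminus\Sigma .
\end{equation}
Let $\theta\le1$ be the largest number with
\begin{equation}\label{theta}
Q(f)\ge\theta\int|\nabla f|^2\qquad\text{for all test functions supported in }U.
\end{equation}
By \eqref{Q} and \eqref{U}, $\theta\ge(\lambda_H-\lambda)/(\lambda_H+1)>0$. For $H\in\HR$, stability and $c_n<1/4$ also give
\[
Q(f)\ge(1-\lambda/\lambda_H)\int\big(|\nabla f|^2-c_n|A|^2f^2\big)\ge\tfrac34(1-\lambda/\lambda_H)\int|\nabla f|^2 .
\]

\noindent
\textbf{D. Minimal Growth}\, Supersolutions are lower semicontinuous and satisfy $L_\lambda w\ge0$ as distributions. The minimum of two supersolutions is again one, and locally bounded supersolutions lie in $W^{1,2}_{\rm loc}$. A function $u>0$ has \textbf{minimal growth} towards $\Sigma$ if every $p\in\Sigma$ admits a supersolution $w>0$ on $H^\circ$ such that $u/w\to0$ at all points of $\Sigma$ near $p$.

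In \cite{L} this condition is worded point by point. It has to be read with $w$ locally independent of the point, as above, since otherwise Theorem \ref{ahl} would be false (Example \ref{cyl}). The functions $\Phi$ of \cite[Example 1.3]{L} satisfy it by Lemma \ref{energy}.

\medskip\noindent
\textbf{E. Metric Measure Spaces}\, Let $(Y,\nu)$ be a complete metric space with a doubling measure that satisfies a Poincar\'e inequality of the form in Theorem \ref{poi}.
\begin{itemize}
\item[E1.] (Weak Harnack inequality, \cite[Theorem 8.10]{BB1}) There are $q\in(0,1]$, $K\ge3$ and $C$ such that $(\fint_{2B}h^q\,d\nu)^{1/q}\le C\operatorname{ess\,inf}_Bh$ for every weakly superharmonic $h\ge0$ in the local Sobolev space on $KB$. The constants depend only on the doubling and Poincar\'e constants within a fixed multiple of $B$; see also \cite{BB2}.
\item[E2.] (\cite[Theorem 9.1.15]{HKST}, \cite[Theorem 4.5, Remark 4.6]{M}) If $Y$ is also geodesic and Ahlfors $n$-regular, then it satisfies the two inequalities of Corollary \ref{sob}. Their constants depend only on $n$ and on the Ahlfors and Poincar\'e constants.
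\item[E3.] (\cite[Section 10]{HK}) On a Riemannian manifold, a locally integrable function $u$ with a locally integrable upper gradient $G$ lies in $W^{1,1}_{\rm loc}$, and $|\nabla u|\le G$ almost everywhere.
\end{itemize}

\section{The $A_1$-Estimate}\label{ch2}

\subsection{The Bombieri--Giusti Inequalities}

The following two lemmas concern only the undeformed space. For Euclidean minimizers they are due to Bombieri and Giusti \cite{BG}, and \cite{L} takes them as known on $\mathcal G_n$. We include the standard arguments in order to cover almost minimizers.

\begin{lemma}[Poincar\'e Inequality on $H$]\label{PH}
There is $\Lambda=\Lambda(n)\ge2$ such that, after decreasing $r_0$ for compact $H$,
\begin{equation}\label{P}
\int_B|u-u_B|\le2\Lambda r\int_{\Lambda B}|\nabla u|
\end{equation}
for all balls of radius $r\le r_0$ and all $u\in W^{1,1}_{\rm loc}(\Lambda B\setminus\Sigma)$ with integrable gradient. For compact $H$, this holds for all radii with a larger $\Lambda(H)$. In particular, $H^\circ$ is connected.
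\end{lemma}

\begin{proof}
Let $P$ denote perimeter in $H^\circ$. By the coarea formula, applied to $u$ minus its median on $B$, it suffices to prove
\[
\min\{\mu(B\cap E),\mu(B\setminus E)\}\le\Lambda r\,P(E,\Lambda B).
\]
Suppose this fails for $\Lambda=i$ and sets $E_i\subset H_i$, for all $i\ge2$. Rescale to $r=1$ and pass to a limit $H_\infty$ as in A4. We have $P(E_i,iB)\to0$. Exhaust $H_\infty^\circ$ by compact connected smooth domains, and apply the relative isoperimetric inequality on the graphs over them. Since the measures converge, we get $\min\{\mu(2B\cap E_i),\mu(2B\setminus E_i)\}\to0$. Passing to complements if necessary, we may assume $\mu(2B\cap E_i)\to0$.

Fix a small $\ve=\ve(n)$. For a regular density point $y\in B$ of $E_i$, let $t\le1$ be the largest dyadic radius with $\mu(E_i\cap B_t(y))\ge\ve t^n$. For large $i$ we have $t\le1/2$, so $\mu(E_i\cap B_{2t}(y))<\ve(2t)^n$. Apply A3 to $\chi_j\eta1_{E_i}$, where $\eta$ is a cut-off between $B_t(y)$ and $B_{2t}(y)$, and let $j\to\infty$. This gives
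\[
(\ve t^n)^{(n-1)/n}\le C\,P(E_i,B_{2t}(y))+C\ve t^{n-1}.
\]
For small $\ve$ the last term is absorbed, and so $t^n\le t^{n-1}\le C\,P(E_i,B_{2t}(y))$. Vitali's covering lemma now yields $\mu(B\cap E_i)\le C(n)P(E_i,2B)$, a contradiction for large $i$.

A compact connected $H$ is covered by finitely many balls of radius $r_0$. Comparing averages on overlapping balls gives $\int_H|u-u_H|\le C(H)\int_H|\nabla u|$, which settles the radii $r>r_0$. For the last claim, apply \eqref{P} to the characteristic function of a component of $H^\circ$.
\end{proof}

\begin{lemma}[Weak Harnack Inequality on $H$]\label{WH}
There are $q\in(0,1]$, $K\ge3$ and $C$, depending only on $n$, with the following property. If $Kr\le r_0$ and $h\ge0$ is a $C^2$-function on $KB\setminus\Sigma$ with $\Delta h\le0$, then
\[
\Big(\fint_{2B}h^q\Big)^{1/q}\le C\inf_Bh .
\]
With other constants, the same holds for a measure $\nu=\omega\mu$, $0<\omega\in C^2(H^\circ)$, and functions with $\dv(\omega\nabla h)\le0$, provided that $\nu$ is doubling, satisfies a Poincar\'e inequality, and gives $\Sigma$ zero capacity.
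\end{lemma}

\begin{proof}
By A1, A2, \eqref{P} and E3, the measure $\nu=\mu$ has the three listed properties. So by E1 and monotone convergence, we only have to show that $h_k=\min\{h,k\}$ is weakly superharmonic across $\Sigma$. Let $\eta\ge0$ be Lipschitz with compact support in $KB$. Testing with $(\eta\chi_j)^2(k-h_k)$ gives
\[
\int(\eta\chi_j)^2|\nabla h_k|^2d\nu\le4k^2\int|\nabla(\eta\chi_j)|^2d\nu .
\]
Hence $\nabla h_k\in L^2_{\rm loc}(KB,\nu)$, and the locally Lipschitz functions $\chi_jh_k$ converge to $h_k$ in the local Sobolev space. Testing with $\eta\chi_j$ and letting $j\to\infty$ gives $\int\langle\nabla h_k,\nabla\eta\rangle\,d\nu\ge0$.
\end{proof}

\subsection{A Reverse H\"older Inequality}

Call $B=B_r(x)$ \textbf{admissible} if $Kr\le r_0$ and $KB\subset U$. For $H\in\HR$ every ball is admissible. The next proposition is the heart of the paper.

\begin{proposition}[Reverse H\"older Inequality]\label{key}
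Let $u>0$ have minimal growth towards $\Sigma$ and solve $L_\lambda u=0$ on $KB\setminus\Sigma$, where $B$ is admissible. Let $s\ge1$ satisfy $\kappa:=1-1/s<\sqrt\theta$. Then
\begin{equation}\label{RH}
\Big(\fint_Bu^{2^*s}\Big)^{2/2^*}+\lambda r^2\fint_B\bp^2u^{2s}\ \le\ C\,\inf_Bu^{2s},
\end{equation}
where $C$ depends only on $n$, $s$ and a lower bound for $\sqrt\theta-\kappa$.
\end{proposition}

\begin{proof}
The claim is scaling invariant, so let $r=1$.

\smallskip\noindent
\textbf{Step 1 (Truncation)}\, Adding finitely many of the supersolutions from D, we get a supersolution $w$ with $u/w\to0$ along the compact set $\Sigma\cap\overline{2B}$. For $\ve>0$,
\[
v=(u-\ve w)^+=u-\min\{u,\ve w\}
\]
is a weak subsolution on $KB\setminus\Sigma$. It vanishes near $\Sigma\cap\overline{2B}$, so it is bounded and of class $W^{1,2}$ on $2B$. Put $z=v^s$.

\smallskip\noindent
\textbf{Step 2 (Integration by Parts)}\, Let $\eta$ be Lipschitz and zero outside $2B$. Then $\eta^2v^{2s-1}$ and $\eta z$ are test functions. Expanding both sides shows that
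\[
\langle\nabla v,\nabla(\eta^2v^{2s-1})\rangle=|\nabla(\eta z)|^2-|\kappa\nabla(\eta z)+(1-\kappa)z\nabla\eta|^2 .
\]
Since $v$ is a subsolution, the integral of the left side is at most $\int V(\eta z)^2$. With \eqref{theta} we get
\[
\sqrt\theta\,\|\nabla(\eta z)\|_2\le Q(\eta z)^{1/2}\le\kappa\|\nabla(\eta z)\|_2+\|z\nabla\eta\|_2 ,
\]
that is,
\begin{equation}\label{cacc}
\|\nabla(\eta z)\|_2\le(\sqrt\theta-\kappa)^{-1}\|z\nabla\eta\|_2 .
\end{equation}

\noindent
\textbf{Step 3 (Lowering the Exponent)}\, Take $q$ from Lemma \ref{WH} and define $k>1$ by $\frac12=\frac{1-1/k}{2^*}+\frac{s}{kq}$. Let $\zeta:H\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $B$ and zero outside $2B$. We apply \eqref{cacc} with $\eta=\zeta^k$, then H\"older's inequality, then A3:
\[
I:=\|\nabla(\zeta^kz)\|_2\le C\|\zeta^{k-1}z\|_2\le C\|\zeta^kz\|_{2^*}^{1-1/k}\|z\|_{L^{q/s}(2B)}^{1/k}\le C\,I^{1-1/k}\|u\|_{L^q(2B)}^{s/k}.
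\]
As $I$ is finite, $I\le C\|u\|^s_{L^q(2B)}$. By \eqref{U} we have $\Delta u=-Vu\le0$, so Lemma \ref{WH} gives $I\le C\inf_Bu^s$. Finally, A3, \eqref{U} and $Q\ge0$ show that
\[
\|z\|_{L^{2^*}(B)}^2\le CI^2\qquad\text{and}\qquad\frac\lambda2\int_B\bp^2z^2\le\int V(\zeta^kz)^2\le I^2 .
\]
For $\ve\downarrow0$ we have $z\uparrow u^s$ almost everywhere, and \eqref{RH} follows.
\end{proof}

We write $a\lesssim b$ if $a\le Cb$ for a structural constant $C$.

\begin{corollary}[$A_1$-Estimate]
There is a structural $s>1$ such that every ball $B\subset H$ satisfies
\begin{equation}\label{A1}
\Big(\fint_B\rho^{ns}\Big)^{1/(ns)}\lesssim\inf_B\rho .
\end{equation}
\end{corollary}

\begin{proof}
Let $\theta_0$ be the given lower bound for $\theta$, and choose $s$ with $\kappa=\sqrt{\theta_0}/2$. Since $\rho^{ns}=\Phi^{2^*s}$, Proposition \ref{key} covers all admissible balls. Now let $H$ be compact. For some $r_1>0$, every ball of radius at most $r_1$ is admissible or lies in a fixed compact subset of $H^\circ$. On that subset $\rho$ lies between two positive constants. So \eqref{A1} holds for $r\le r_1$. A finite cover of $H$ then gives $\rho\in L^{ns}(H)$ and $\inf_H\rho>0$, which settles $r>r_1$.
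\end{proof}

\section{Ahlfors Regularity and Poincar\'e Inequalities}\label{ch3}

In this chapter the equation for $\Phi$ plays no further role. We argue from A1, \eqref{P} and \eqref{A1}, with $s$ as in \eqref{A1} and $\kappa=1-1/s>0$.

\subsection{Distances and Volumes}

The size of $B_r(x)$ in the new metric will be
\[
\ell(x,r):=r\inf_{B_r(x)}\rho\ \in(0,\infty).
\]
For $t\le r$, A1 and \eqref{A1} give $\inf_{B_t(x)}\rho\le(\fint_{B_t(x)}\rho^{ns})^{1/(ns)}\lesssim(r/t)^{1/s}\inf_{B_r(x)}\rho$. Hence
\begin{equation}\label{ell}
(t/r)\,\ell(x,r)\le\ell(x,t)\lesssim(t/r)^\kappa\,\ell(x,r)\qquad\text{for }0<t\le r .
\end{equation}
So $\ell(x,r)$ tends to $0$ and to $\infty$ together with $r$, and $\ell(x,2r)\le2\ell(x,r)$. Given $R>0$, the smallest dyadic radius $r$ with $\ell(x,r)\ge R$ therefore satisfies
\begin{equation}\label{choice}
R\le\ell(x,r)<2R .
\end{equation}

Now let $B=B_r(x)$ and $t_j=2^{1-j}\Lambda r$ for $j\ge0$. Let $z\in B$ be a Lebesgue point of $u\in W^{1,1}_{\rm loc}(3\Lambda B\setminus\Sigma)$. Summing \eqref{P} over the balls $B_{2^{1-j}r}(z)$, the first of which contains $B$, we get
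\begin{equation}\label{tele}
|u(z)-u_B|\lesssim\sum_{j\ge0}t_j\fint_{B_{t_j}(z)}|\nabla u| .
\end{equation}
For $y\in3\Lambda B\setminus\Sigma$, the ball $B_{4\Lambda r}(y)$ contains both $B$ and $y$. So \eqref{ell} gives
\begin{equation}\label{sum}
\sum_{j\ge0}\ell(y,t_j)\lesssim\ell(y,4\Lambda r)\lesssim\min\{\ell(x,r),\,r\rho(y)\}.
\end{equation}

\begin{proposition}[Comparison of Balls]
The distance $d_\cS$ extends continuously to a metric on $H$. There is a structural $N\ge1$ such that, for all $x\in H$ and $r>0$,
\begin{equation}\label{balls}
B^\cS_{\ell(x,r)}(x)\subset B_r(x)\qquad\text{and}\qquad\diam(B_r(x),d_\cS)\le N\ell(x,r).
\end{equation}
\end{proposition}

\begin{proof}
Fix $y\in H^\circ$. The function $u=d_\cS(y,\cdot)$ is locally Lipschitz on $H^\circ$, with $|\nabla u|\le\rho$. By \eqref{tele}, \eqref{A1} and \eqref{sum},
\[
|u(z)-u_B|\lesssim\sum_j\ell(z,t_j)\lesssim\ell(x,r)\qquad\text{for all }z\in B\setminus\Sigma .
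\]
This proves the diameter bound on $B\setminus\Sigma$. Since $\ell(x,r)\to0$ for $r\to0$, the function $d_\cS$ extends continuously to $H\times H$, and the bound persists.

Now let $y\in H$ with $d(x,y)\ge r$. A curve in $H^\circ$ from $x'$ to $y'$ has $g_H$-length at least $r-d(x,x')-d(y,y')$ inside $B_r(x)$. Letting $x'\to x$ and $y'\to y$ gives $d_\cS(x,y)\ge\ell(x,r)>0$. This proves the inclusion and shows that $d_\cS$ is a metric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
By \eqref{balls}, $d_\cS$ and $d$ have the same open sets. Since $\ell(x,r)\to\infty$ for $r\to\infty$, they also have the same bounded sets. So $(H,d_\cS)$ is proper, and it is the completion of its dense subset $H^\circ$. As a proper completion of a length space, it is geodesic. The same argument for $\rho\equiv1$ gives $d\le d_H\lesssim d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ahl}]
Choose $r$ as in \eqref{choice}. By \eqref{balls}, \eqref{A1} and A1,
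\[
\mu_\cS(B^\cS_R(x))\le\int_{B_r(x)}\rho^n\lesssim\ell(x,r)^n\lesssim R^n .
\]
Next choose $r$ with $R/(2N)\le\ell(x,r)<R/N$. Then $B_r(x)$ has $d_\cS$-diameter less than $R$. So it lies in $B^\cS_R(x)$ and is not all of $H$, whence $r\le D$. By A1,
\[
\mu_\cS(B^\cS_R(x))\ge\int_{B_r(x)}\rho^n\gtrsim\ell(x,r)^n\gtrsim R^n .
\]
Finally, let $H$ be compact, $x\in\Sigma$ and $R$ small. Then $r\le2R/\inf_H\rho$ is small, and all balls used in these estimates are admissible. On such balls the constants in A1, \eqref{P} and \eqref{A1} depend only on $n$ and $\theta_0$.
\end{proof}

\subsection{Weighted Poincar\'e Inequalities}

\begin{proposition}[Weighted Inequality]
For $1\le k\le n$, $B=B_r(x)$ and $u\in W^{1,1}_{\rm loc}(3\Lambda B\setminus\Sigma)$ with integrable gradient,
\begin{equation}\label{WP}
\int_B|u-u_B|\,\rho^k\lesssim\int_{3\Lambda B}\min\{\ell(x,r),\,r\rho\}\,\rho^{k-1}|\nabla u| .
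\end{equation}
\end{proposition}

\begin{proof}
Multiply \eqref{tele} by $\rho(z)^k$ and integrate over $B$. Balls of equal radius have comparable measure, so Fubini's theorem gives
\[
\int_B|u-u_B|\,\rho^k\lesssim\int_{3\Lambda B}|\nabla u|(y)\sum_j\Big(t_j\fint_{B_{t_j}(y)}\rho^k\Big)\,d\mu(y).
\]
By \eqref{A1}, the $j$-th summand is $\lesssim\ell(y,t_j)\rho(y)^{k-1}$. Now apply \eqref{sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poi} and Corollary \ref{sob}]
Consider a ball $B^\cS_R(x)$. We may assume that $R$ is at most twice its diameter: this holds by connectedness unless the ball is all of $H$, and then we can take $R=2\diam(H,d_\cS)$. Choose $B=B_r(x)$ as in \eqref{choice} and put $\gamma=6\Lambda N$. By \eqref{balls} and \eqref{ell},
\[
B^\cS_R(x)\subset B\subset3\Lambda B\subset B^\cS_{\gamma R}(x).
\]
We may assume that $G$ is $\mu_\cS$-integrable on the last ball. On $H^\circ$, the function $\rho G$ is an upper gradient of $u$ for $g_H$. So $|\nabla u|\le\rho G$ by E3, and \eqref{WP} with $k=n$ gives
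\[
\int_{B^\cS_R(x)}|u-u_B|\,d\mu_\cS\lesssim R\int_{B^\cS_{\gamma R}(x)}G\,d\mu_\cS .
\]
Replacing the constant $u_B$ by the $\mu_\cS$-average over $B_R^\cS(x)$ costs a factor $2$. Since $\mu_\cS$ is doubling, Theorem \ref{poi} follows. Corollary \ref{sob} now follows from E2.
\end{proof}

\section{Tangent Cones and Singular Sets}\label{ch4}

\subsection{Finite Energy and Blow-Ups}

The second term in \eqref{RH} shows that a solution $u$ of minimal growth has $\bp u\in L^2_{\rm loc}$ across $\Sigma$. We now prove the converse. Minimal growth then passes to limits by Fatou's lemma.

Let $\cD$ be the completion of the test functions in the norm $Q^{1/2}$. By \eqref{Q} and $|V|\le C\bp^2$, this norm is equivalent to $(\int|\nabla f|^2+\bp^2f^2)^{1/2}$. Hence $\cD\subset W^{1,2}_{\rm loc}(H^\circ)$, and $f\in\cD$ implies $|f|\in\cD$ with $Q(|f|)=Q(f)$. We use the cut-off functions
\begin{equation}\label{psi}
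\psi_j=\min\{1,(j\delta-1)^+\},\qquad|\nabla\psi_j|\le2\bp\,1_{\{\delta<2/j\}} ,
\end{equation}
which vanish near $\Sigma$. The following construction is modeled on that of Evans potentials.

\begin{lemma}[Finite Energy Implies Minimal Growth]\label{energy}
A continuous function $u>0$ on $H^\circ$ has minimal growth towards $\Sigma$ in each of the following cases:
\begin{itemize}
\item[(a)] On each ball, $u$ agrees with some element of $\cD$.
\item[(b)] $L_\lambda u=0$ on $H^\circ$, and $\int_B\bp^2u^2<\infty$ for each ball $B$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $x_0\in H$. Choose $u_k\in\cD$ equal to $u$ on $B_k(x_0)$, and test functions $\varphi_k$ with $Q(u_k-\varphi_k)\le4^{-k}$. Then $f=\sum_k|u_k-\varphi_k|\in\cD$. Let $w$ be the element of least norm in the closed convex set $\{w\in\cD\mid w\ge f\}$. Nonnegative variations are allowed, so $w$ is a supersolution. We take its lower semicontinuous representative. Given $p\in\Sigma$ and $m\in\mathbb N$, there is a neighborhood of $p$ on which $m$ summands of $f$ equal $u$, and there $w\ge mu$. Thus $u/w\to0$ along $\Sigma$, and $w>0$ by the strong minimum principle.

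(b) Since $L_\lambda u=0$, we have $Q(\zeta u)=\int u^2|\nabla\zeta|^2$ for Lipschitz test functions $\zeta$. Let $\eta$ be Lipschitz with bounded support, and take $\zeta=\eta(\psi_i-\psi_j)$. By \eqref{psi}, $\eta\psi_ju$ is a Cauchy sequence in $\cD$. So $\eta u\in\cD$, and (a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{euc}]
\textbf{Step 1 (Existence)}\, Let $f\ge0$ be a nonzero $C^2$ test function, and let $u\in\cD$ be the unique minimizer of $Q(u)-2\int fu$. Then $L_\lambda u=f$ and $u=|u|$, so $u$ is positive and of class $C^{2,\alpha}$. It has minimal growth by Lemma \ref{energy}(a). For compact $H$ we take $\Phi=u$.

For $H\in\HR$, choose such functions $f_i$ supported outside $B_i(0)$, and normalize the resulting $u_i$ to be $1$ at a fixed regular point. By interior Harnack and Schauder estimates, a subsequence converges to a solution $\Phi>0$ on $H^\circ$. For each ball $B$, \eqref{RH} with $s=1$ bounds $\int_B\bp^2u_i^2$ uniformly for large $i$. By Fatou's lemma and Lemma \ref{energy}(b), $\Phi$ has minimal growth.

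\smallskip\noindent
\textbf{Step 2 (Uniqueness)}\, Let $\Phi$ and $\Psi$ be as in Definition \ref{def} on $H\in\HR$, and suppose that $h=\Psi/\Phi$ is not constant. After scaling $\Psi$, we have $\inf h<1<\sup h$. Moreover $\dv(\Phi^2\nabla h)=0$.

The measure $\nu=\Phi^2\mu=\rho^{n-2}\mu$ is doubling by \eqref{A1}. It satisfies a Poincar\'e inequality by \eqref{WP} with $k=n-2$. It gives $\Sigma$ zero capacity by \eqref{psi} and \eqref{RH}. So Lemma \ref{WH} applies to $h-\inf h$. For balls centered at $0$ it gives
\[
\frac{\mu(B_{2r}\cap\{h\ge1\})}{\mu(B_{2r})}\le C\,\frac{\nu(B_{2r}\cap\{h\ge1\})}{\nu(B_{2r})}\le C\Big(\frac{\inf_{B_r}h-\inf h}{1-\inf h}\Big)^q\longrightarrow0\qquad(r\to\infty),
\]
where the first inequality comes from \eqref{A1}. Thus $\{\Psi\ge\Phi\}$ has $\mu$-density zero at infinity. By symmetry, so does $\{\Phi\ge\Psi\}$. This is impossible, since the two sets cover $H^\circ$.

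\smallskip\noindent
\textbf{Step 3 (Cones)}\, If $H$ is a cone, uniqueness gives $\rho(tx)=c(t)\rho(x)$ for $t>0$. The function $c$ is continuous and multiplicative, so $c(t)=t^{-\beta}$. Then $\ell(0,r)=r^{1-\beta}\ell(0,1)$, and \eqref{ell} forces $\beta<1$. The dilation by $t$ multiplies $d_\cS$ by $t^{1-\beta}$, so it realizes every rescaling of $d_\cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
By \eqref{choice}, there are $r_i\to0$ with $1\le\tau_i\ell(p,r_i)<2$. Put $H_i=r_i^{-1}H$ and $\Phi_i=(\tau_ir_i)^{(n-2)/2}\Phi$. Then $\tau_id_\cS$ is the distance of $\Phi_i^{4/(n-2)}g_{H_i}$. The infimum of $\Phi_i^{2/(n-2)}$ on the unit ball of $H_i$ around $p$ lies in $[1,2)$. So for each $R\ge1$ and large $i$, \eqref{RH} gives
\[
\int_{B_R(p)\subset H_i}\big(\Phi_i^{2^*}+\bp^2\Phi_i^2\big)\le C(R).
\]
A subsequence of $(H_i,p)$ converges to a singular tangent cone $T$. By tameness and B, the coefficients of $L_\lambda$ converge in $C^\alpha$ on compact subsets of $T^\circ$. Transplanting test functions shows that $\lambda_T\ge\lambda_H>\lambda$. By interior estimates, a further subsequence of $\Phi_i$ converges in $C^{2,\alpha}_{\rm loc}$ to a solution $\Phi_T\ge0$ on $T^\circ$. It is at least $1$ on the unit ball, hence positive. By Fatou's lemma and Lemma \ref{energy}(b), it has minimal growth. So it defines the minimal factor metric of $T$. This is a cone by Theorem \ref{euc}, and it has positive scalar curvature.
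\end{proof}

\subsection{The Hausdorff Dimension of $\Sigma$}

\begin{example}[Simons Cylinders]\label{cyl}
Let $H$ be the product of $\R^{n-7}$ with the Simons cone in $\R^8$, and let $r$ be the distance to the axis $\Sigma=\R^{n-7}\times\{0\}$. By symmetry and scaling, $\bp$ is a constant multiple of $1/r$. Hence $V=b/r^2$ for some $b>0$. The sharp Hardy inequality on $H$ is $\int|\nabla f|^2\ge\frac{25}4\int f^2/r^2$. So $\lambda<\lambda_H$ means $b<25/4$, and $\theta=1-4b/25<1$.

Since $-\Delta r^{-a}=a(5-a)r^{-a-2}$, the functions $r^{-a_\pm}$ with $a_\pm=\frac52(1\pm\sqrt\theta)$ solve $L_\lambda u=0$. The choice $w=r^{-a_+}$ shows that $\Phi=r^{-a_-}$ has minimal growth. Thus
\[
\rho=r^{-\beta},\qquad\beta=\frac{5(1-\sqrt\theta)}{n-2}\in(0,1).
\]
Euclidean motions of the axis preserve $d_\cS$, and the dilation by $t$ multiplies $d_\cS$ by $t^{1-\beta}$. Hence $d_\cS(y,z)=c\,|y-z|^{1-\beta}$ on $\Sigma$, with $0<c<\infty$ by Theorem \ref{top}. The axis has become a snowflake:
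\[
\dim(\Sigma,d_\cS)=\frac{n-7}{1-\beta}=\frac{(n-2)(n-7)}{n-7+5\sqrt\theta},
\]
and this exceeds $n-7$ for $n\ge8$. The argument in \cite{L} fails in the lemma ``Hausdorff Dimension of Axes'', where a dilation by $2^{-j}$ is taken to scale $d_\cS$-radii by $2^{-j}$ instead of $2^{-j(1-\beta)}$.

The example also explains two of our conventions.
\begin{itemize}
\item For $n=7$, the unit $d_\cS$-ball around the tip has volume proportional to $\theta^3$. So the Ahlfors constants do degenerate for $\lambda\uparrow\lambda_H$.
\item For $n\ge12$ and $p\in\Sigma$, the function $w_p=r^{-a_+}|x-p|^{2a_++2-n}$ is a solution with $r^{-a_+}/w_p\to0$ at $p$. If the supersolution in D had to work only at the single point $p$, then $r^{-a_+}$ would have minimal growth. But for small $\lambda$ we have $a_+>7/2$, and its conformal metric has infinite volume near every point of $\Sigma$.
\end{itemize}
\end{example}

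\begin{proof}[Proof of Theorem \ref{dim}]
The equality case is Example \ref{cyl}, and the last inequality is equivalent to $\theta\le\sqrt\theta$. In the rest of the proof, the constants $c,C>0$ may depend on all the fixed data. Since $\delta$ is Lipschitz and tends to zero at $\Sigma$,
\begin{equation}\label{low}
\bp\ge c/r\qquad\text{on }B_r(p)\setminus\Sigma,\text{ for }p\in\Sigma .
\end{equation}

\noindent
\textbf{Step 1 (Upper Bound)}\, Let $a>n-7$, and let $s>1$ satisfy $\kappa=1-1/s<\sqrt\theta$. Fix a compact subset of $\Sigma$. By A2 and Vitali's lemma, we can cover it by balls $5B_i$, where the $B_i=B_{r_i}(p_i)$ are disjoint and centered on it, and $\sum r_i^a$ is as small as we wish. Put $m_i=\inf_{B_i}\rho$. By \eqref{low} and \eqref{RH},
\[
\sum_ir_i^{n-2}m_i^{(n-2)s}\le C\int_{\bigcup B_i}\bp^2\Phi^{2s}\le C .
\]
By \eqref{balls}, the $d_\cS$-diameter of $5B_i$ is at most $5Nr_im_i$. Put
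\[
\sigma=\frac a{a+(n-2)(s-1)},\qquad t=(n-2)s\sigma=\frac{(n-2)a}{a+(n-2-a)\kappa}.
\]
Then $t=(n-2)\sigma+a(1-\sigma)$, and H\"older's inequality gives
\[
\sum_i(r_im_i)^t\le\Big(\sum_ir_i^{n-2}m_i^{(n-2)s}\Big)^\sigma\Big(\sum_ir_i^a\Big)^{1-\sigma}.
\]
The right side is arbitrarily small, so $\dim(\Sigma,d_\cS)\le t$. Now let $a\downarrow n-7$ and $\kappa\uparrow\sqrt\theta$.

\smallskip\noindent
\textbf{Step 2 (Lower Bound)}\, Let $p\in\Sigma$, let $B=B_r(p)$ be admissible, and put $m(r)=\inf_{B_r(p)}\Phi$. The function $h=\Phi-m(Kr)$ is nonnegative and strictly superharmonic on $KB\setminus\Sigma$, hence positive. By \eqref{U} and \eqref{low}, it satisfies $-\Delta h\ge c\,r^{-2}m(Kr)$ there.

Integration by parts gives $\int\zeta^2(-\Delta h)/h\le\int|\nabla\zeta|^2$ for Lipschitz test functions $\zeta$ supported in $KB$. Take $\zeta=\eta\chi_j$, with a cut-off $\eta$ between $2B$ and $3B$, and let $j\to\infty$. We get $m(Kr)\fint_{2B}h^{-1}\le C$. By Lemma \ref{WH} and Jensen's inequality,
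\[
m(r)-m(Kr)=\inf_Bh\ge c\Big(\fint_{2B}h^q\Big)^{1/q}\ge c\Big(\fint_{2B}h^{-1}\Big)^{-1}\ge c\,m(Kr).
\]
Iteration yields some $\beta\in(0,1)$ with $\ell(p,r)\ge c\,r^{1-\beta}$ for small $r$, locally uniformly in $p$. By \eqref{balls}, $d_\cS\ge c\,d^{1-\beta}$ locally on $\Sigma$. This gives the lower bound.
\end{proof}

\begin{example}[Compact Counterexamples]
Smale \cite{Sm} constructed a closed Riemannian manifold $M^8$ containing a homologically area minimizing hypersurface $Z^7$ with a nonempty finite singular set. Let $n\ge9$, and let $S^{n-7}$ be a round sphere so small that $M^8\times S^{n-7}$ has positive scalar curvature. Slicing competitors over the sphere shows that $H=Z\times S^{n-7}$ is area minimizing. We pass to a singular component if $Z$ is disconnected. Then $\dim(\Sigma,d_H)=n-7$, so Theorem \ref{dim} gives $\dim(\Sigma,d_\cS)>n-7$ for \emph{every} minimal factor metric. Thus the codimension $7$ bound also fails in the model case.
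\end{example}

\end{document}
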